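\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\Lo}{\mathsf{L}}

\title{The shifted second moment of Gaussian Hecke $L$-functions\\ by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ji's four-term asymptotic formula for the shifted second moment of the angular Hecke $L$-functions $L(s,\lambda^k)$ of $\mathbb Q(i)$, with square-root error and a wider range of shifts. Each term of the moment is the value at $i$ of a product of two Eisenstein series of opposite weights. Removing the growth of this product at the cusp produces the four main terms. A smooth average of what remains solves the automorphic wave equation, with time $\log K$, up to terms of lower order, and the energy inequality bounds it. The proof uses no approximate functional equation, spectral expansion, Bessel function or contour shift.
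\end{abstract}

\section{Introduction}

Hecke introduced the characters $\lambda^k$, where $\lambda((m))=(m/|m|)^4$ for $0\neq m\in\mathbb Z[i]$, in order to count Gaussian primes in sectors \cite{Hecke}. For $k\geq0$ write
\[
L_k(s)=L(s,\lambda^k)=\frac14\sum_{0\neq m\in\mathbb Z[i]}
\left(\frac m{|m|}\right)^{4k}|m|^{-2s},
\qquad \Re s>1,
\]
so that $L_0(s)=\zeta(s)L(s,\chi_{-4})$. For $k\geq1$ we use the normalized completion
\[
\Lambda_k^*(s)=\pi^{\frac12-s}\,
\frac{\Gamma(2k+s)}{\Gamma(2k+\frac12)}\,L_k(s).
\tag*{(1.1)}
\]

In 1985 Sarnak bounded the fourth moment of these functions on average over both $k$ and $\Im s$ \cite{Sarnak}. In 2023 Chen et al.\ worked out the Ratios Conjecture for the family \cite{ChenEtAl}; it predicts four main terms for the shifted second moment over $k$ alone. In August 2026 Ji proved this prediction with a square-root error \cite{Ji}. His proof splits an approximate functional equation into diagonal and off-diagonal parts, expands the latter spectrally through Poincar\'e series, estimates the resulting Bessel transforms, and continues the Eisenstein contribution past two moving poles. In October 2026 Gao treated the leading term of the central second moment over imaginary quadratic fields of class number one, with an error smaller by one logarithm \cite{Gao}.

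A second line of work studies such moments as periods. In 2008 Reznikov obtained a spectral identity for sums of squares of spherical Fourier coefficients of a Maa\ss{} form \cite{Reznikov}. In 2011 Templier computed the second moment of class group $L$-functions from Eisenstein series at Heegner points \cite{Templier}. In October 2026 Yang proved an exact spectral identity for toric periods of a product of two Eisenstein series, for any quadratic extension of number fields, and applied it to everywhere unramified characters \cite{Yang}. To reach Ji's theorem from an identity of this kind, one must still choose Archimedean test data and bound their spectral transforms uniformly.

We share the starting point of this second line of work, but we replace both the spectral identity and the transform estimates by an energy inequality. Call $\Phi$ a \emph{test function} if it is smooth on $\mathbb R$ and supported in $[1,2]$. Following \cite{Ji}, put $\widetilde\Phi(s)=\int_1^2r^s\Phi(r)\,\dd r$ and
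\[
\mathcal S(u,v,K,\Phi)=\sum_{k\geq1}\Phi\left(\frac kK\right)
\Lambda_k^*\left(\frac12+u+v\right)\Lambda_k^*\left(\frac12+u-v\right).
\]
Also set $\alpha=u+v$, $\beta=u-v$, and
\[
\mathcal A(a,b)=\frac{\zeta(1+2a)\zeta(1+2b)L_0(1+a+b)}{\zeta(2+2a+2b)}.
\]

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $\Phi$ be a test function, let $K,T\geq2$, and suppose that
\[
|\Re u|+|\Re v|\leq\frac18,
\qquad
T^{-1}\leq|u|,|v|,|u+v|,|u-v|\leq T.
\tag*{(1.2)}
\]
Then
\[
\mathcal S(u,v,K,\Phi)
=K\sum_{a=\pm\alpha}\sum_{b=\pm\beta}
\left(\frac{2K}\pi\right)^{a+b}\widetilde\Phi(a+b)\mathcal A(a,b)
+O_\Phi\left(T^CK^{\frac12}\log K\right).
\tag*{(1.3)}
\]
\end{theorem}

This contains Ji's theorem \cite[Theorem 1.1]{Ji} in full.

\begin{corollary}
Let $\epsilon>0$ and let $K$ be sufficiently large. If $|\Re u|+|\Re v|\ll(\log K)^{-1}$, $|u|,|v|<\log K$ and $|u|,|v|,|u\pm v|\geq(\log K)^{-2}$, then
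\begin{align*}
\mathcal S(u,v,K,\Phi)
={}&K\sum_\pm\left(\frac{2K}\pi\right)^{\pm2u}\widetilde\Phi(\pm2u)
\frac{\zeta(1+2v\pm2u)\zeta(1-2v\pm2u)L_0(1\pm2u)}{\zeta(2\pm4u)}
\\
&+K\sum_\pm\left(\frac{2K}\pi\right)^{\pm2v}\widetilde\Phi(\pm2v)
\frac{\zeta(1+2u\pm2v)\zeta(1-2u\pm2v)L_0(1\pm2v)}{\zeta(2\pm4v)}
\\
&+O_{\Phi,\epsilon}\left(K^{\frac12+\epsilon}\right).
\tag*{(1.4)}
\end{align*}
\end{corollary}

\begin{proof}
Condition (1.2) holds with $T=(\log K)^2$. The pairs $(a,b)=\pm(\alpha,\beta)$ in (1.3) give the first line of (1.4), and the pairs $\pm(\alpha,-\beta)$ give the second.
\end{proof}

Here is the idea of the proof. The moment is a smooth sum of values $P_n(i)$, where $P_n$ is a product of Eisenstein series of weights $2n$ and $-2n$. At the cusp, $P_n$ has four leading terms, multiples of $y^{1\pm\alpha\pm\beta}$. We cancel them with four Eisenstein series of weight zero, whose values at $i$ give the main terms. The remainder $G_n$ is square-integrable and has mean zero. By the product rule, $\Delta G_n$ is a linear combination of $G_{n-1},G_n,G_{n+1}$, which is a discrete form of $\partial_n(n^2\partial_nG_n)$. It follows that
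\[
U(t)=e^{-t/2}\sum_n\Phi(ne^{-t})G_n
\]
satisfies $U''=(\Delta+\frac14)U$, apart from sums of the same shape carrying an extra factor $e^{-t}$ or smaller. The energy inequality for this equation improves any polynomial bound for such sums, step by step, to the square-root bound. Its only input from the geometry of the modular surface is a Poincar\'e inequality with constant $\frac14$, which we prove directly. Unlike the spectral methods, the argument gives no explicit formula for the error term.

Several ingredients are borrowed. Subtracting Eisenstein series to remove growth at the cusp is a device of Zagier \cite{Zagier}, developed by Michel and Venkatesh \cite{MV}, and Eisenstein corrections also supply main terms in \cite{Yang}. Recurrences for products of raised and lowered forms are familiar from the conformal bootstrap on hyperbolic surfaces \cite{KMP,Adve}. The wave equation and its energy form are those of Lax and Phillips \cite{LP}. The proof of Lemma 2.2 combines Roelcke's covering argument (see \cite[Chapter 11]{Iwaniec}) with Hardy's inequality. The stepwise improvement resembles Selberg's continuation of Poincar\'e series by the resolvent (see \cite{GS}). What appears to be new is to read the recurrence as a wave equation and to deduce a moment estimate from it. No result of these papers is assumed below.

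Section 2 proves two classical lemmas in the form we need. Section 3 splits the moment into two parts, $(M)$ and $(G)$, and derives the recurrence. Section 4 evaluates $(M)$, and Section 5 bounds $(G)$.

\subsection{Notation and Conventions}

We assume (1.2) throughout. Sums over $a$ and $b$ run over $a=\pm\alpha$ and $b=\pm\beta$; thus $|\Re a|,|\Re b|\leq\frac18$, and $a$, $b$, $a\pm b$ have modulus between $T^{-1}$ and $2T$. The notation $A\lesssim B$ means $|A|\leq cT^CB$, where $C$ is absolute and $c$ depends at most on the test function. We put $e(x)=e^{2\pi ix}$.

Write $z=x+iy$, $\dd\mu=y^{-2}\dd x\,\dd y$ and $\Delta=y^2(\partial_x^2+\partial_y^2)$, and let $\nabla$ be the Euclidean gradient. Let $\mathcal F=\{z\in\mathbb H:|x|\leq\frac12,\ |z|\geq1\}$, and let $\mathcal F_Y$ be the part of $\mathcal F$ with $y\leq Y$. Norms and inner products are those of $L^2(\mathcal F,\mu)$.

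\section{Two Classical Lemmas}

A smooth function $f$ on $\mathbb H$ has \emph{weight $2n$} if
\[
f(\gamma z)=\left(\frac{cz+d}{c\bar z+d}\right)^nf(z)
\qquad\text{for all }
\gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).
\]
In weight $2n$, the raising and lowering operators of Maa\ss{} are
\[
\Rs=2iy\partial_z+n,\qquad \Lo=-2iy\partial_{\bar z}-n.
\]
They change the weight by $2$ and $-2$ respectively, and they obey the product rule. In weight $0$ we have $\Lo\Rs=\Delta$.

If $h$ has weight $2$, the form $h\,\dd z/y$ is invariant and has exterior derivative $-\Lo h\,\dd\mu$. The paired sides of $\mathcal F$ cancel in Stokes' theorem, so for $Y>1$
\[
\int_{\mathcal F_Y}\Lo h\,\dd\mu=\frac1Y\int_0^1h(x+iY)\,\dd x.
\tag*{(2.1)}
\]
By conjugation, (2.1) also holds with $\Rs$ in place of $\Lo$ when $h$ has weight $-2$.

For $n\in\mathbb Z$ and $\Re s>1$, define the Eisenstein series of weight $2n$ by
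\[
Z_n(z,s)=\frac12\sum_{(c,d)\in\mathbb Z^2\setminus\{0\}}
\frac{y^s}{|cz+d|^{2s}}\left(\frac{c\bar z+d}{cz+d}\right)^n.
\]

\begin{lemma}
The series $Z_n(z,s)$ continues analytically to $\frac14\leq\Re s\leq\frac32$, $s\neq\frac12,1$, as a smooth function of weight $2n$. In this region
\[
\Rs Z_n=(s+n)Z_{n+1},\qquad \Lo Z_n=(s-n)Z_{n-1},
\tag*{(2.2)}
\]
and
\[
Z_n(i,s)=
\begin{cases}2L_{|n|/2}(s),&n\text{ even},\\0,&n\text{ odd}.\end{cases}
\tag*{(2.3)}
\]
Moreover,
\[
Z_n(z,s)=\zeta(2s)y^s+\kappa_n(s)y^{1-s}+\rho_n(z,s),
\qquad
\kappa_n(s)=\pi^{2s-1}\frac{\Gamma(|n|+1-s)}{\Gamma(|n|+s)}\zeta(2-2s),
\tag*{(2.4)}
\]
where, for $y\geq\frac12$,
\[
|\rho_n|+y|\nabla\rho_n|\ll(1+|s|)^4(1+|n|)^3y^{-1}.
\tag*{(2.5)}
\]
\end{lemma}

\begin{proof}
First let $\Re s>1$. Termwise differentiation gives (2.2). At $z=i$ the sum runs over the nonzero Gaussian integers $m=ci+d$. Replacing $m$ by $im$ multiplies it by $(-1)^n$, and replacing $m$ by $\bar m$ changes $n$ to $-n$. This gives (2.3).

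The terms with $c=0$ contribute $\zeta(2s)y^s$. Put
\[
\phi(t)=(t^2+1)^{-s}\left(\frac{t-i}{t+i}\right)^n,
\qquad
\widehat\phi(\xi)=\int_{\mathbb R}\phi(t)e(-\xi t)\,\dd t.
\]
Poisson summation over $d$ in the remaining terms gives the expansion in (2.4), with
\[
\kappa_n(s)=\widehat\phi(0)\zeta(2s-1),
\qquad
\rho_n(z,s)=y^{1-s}\sum_{c\geq1}c^{1-2s}\sum_{m\neq0}\widehat\phi(mcy)e(mcx).
\]
For $n=0$ the beta integral gives
\[
\kappa_0(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\zeta(2s-1),
\tag*{(2.6)}
\]
which agrees with (2.4) by the functional equation of $\zeta$. Averaging the first identity of (2.2) over $x$ gives $(n+1-s)\kappa_n=(n+s)\kappa_{n+1}$, and $t\mapsto-t$ shows that $\kappa_{-n}=\kappa_n$. Hence the formula for $\kappa_n$ holds for every $n$.

Let $Q=(1+|s|)(1+|n|)$. Since $\phi'/\phi=-\frac{s+n}{t+i}-\frac{s-n}{t-i}$, we have
\[
\phi^{(j)}(t)\ll_jQ^j(1+t^2)^{-\Re s-j/2}.
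\]
For $\xi\neq0$ and any $j\geq1$, the identity $\widehat\phi(\xi)=(2\pi i\xi)^{-j}\widehat{\phi^{(j)}}(\xi)$ therefore continues $\widehat\phi(\xi)$ to $\Re s>0$. It also shows that $\widehat\phi$ is smooth for $\xi\ne0$ and decays rapidly with all its derivatives. So the series for $\rho_n$ and its $z$-derivatives converge locally uniformly for $\Re s>0$. This continues $Z_n$, and automorphy, (2.2) and (2.3) persist.

Finally, taking $j=3$ gives $|\widehat\phi(\xi)|+|\widehat\phi'(\xi)|\ll Q^3|\xi|^{-3}$ for $|\xi|\geq\frac12$. Consequently
\[
|\rho_n|+y|\nabla\rho_n|
\ll(1+|s|)Q^3y^{1-\Re s}\sum_{c\geq1}c^{1-2\Re s}\sum_{m\neq0}(mcy)^{-2},
\]
which implies (2.5).
\end{proof}

Let $\mathcal V$ be the space of smooth functions $f$ of weight $0$ such that
\[
|f|+y|\nabla f|+|\Delta f|\ll_fy^{1/4}\quad\text{on }\mathcal F,
\qquad
\int_{\mathcal F}f\,\dd\mu=0.
\]
For $f,g\in\mathcal V$, the boundary term in Green's formula on $\mathcal F_Y$ is $O(Y^{-1/2})$. Hence
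\[
-\langle\Delta f,g\rangle=\int_{\mathcal F}\nabla f\cdot\nabla\bar g\,\dd x\,\dd y.
\tag*{(2.7)}
\]

\begin{lemma}
Every $f\in\mathcal V$ satisfies
\[
\int_{\mathcal F}|\nabla f|^2\,\dd x\,\dd y\geq\frac14\|f\|^2.
\tag*{(2.8)}
\]
\end{lemma}

\begin{proof}
Let $y_0=\sqrt3/2$, let $\Sigma=\{|x|\leq\frac12,\ y\geq y_0\}\supset\mathcal F$, and put $f_0(y)=\int_0^1f(x+iy)\,\dd x$. As $f$ is orthogonal to the constants,
\[
\|f\|^2\leq\int_\Sigma|f-f_0(2)|^2\,\dd\mu
=\int_\Sigma|f-f_0|^2\,\dd\mu
+\int_{y_0}^\infty|f_0(y)-f_0(2)|^2\,\frac{\dd y}{y^2}.
\]
By Parseval's identity in $x$, the first term on the right is at most $\int_\Sigma|\partial_xf|^2\,\dd x\,\dd y$. In the second term, the range $y\geq2$ contributes at most $4\int_2^\infty|f_0'|^2\,\dd y$, by Hardy's inequality. The range $y\leq2$ contributes at most $\int_{y_0}^2|f_0'|^2\,\dd y$, by Cauchy--Schwarz and the bound
\[
\int_{y_0}^2(2-y)\,\frac{\dd y}{y^2}\leq\frac23(2-y_0)^2<1.
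\]
Since $|f_0'|^2\leq\int_0^1|\partial_yf|^2\,\dd x$, we obtain
\[
\|f\|^2\leq\int_{\Sigma\cap\{y\leq2\}}|\nabla f|^2\,\dd x\,\dd y
+4\int_{\mathcal F\setminus\mathcal F_2}|\nabla f|^2\,\dd x\,\dd y.
\]
The set $\Sigma\cap\{y\leq2\}$ is covered by $\mathcal F_2$ and its image under $z\mapsto-1/z$. The Dirichlet integral is conformally invariant, so the first integral is at most twice the integral over $\mathcal F_2$. This proves (2.8).
\end{proof}

\section{The Main Decomposition}

For $n\geq0$ put
\[
\gamma_n(a)=\pi^{-a}\frac{\Gamma(n+\frac12+a)}{\Gamma(n+\frac12)},
\qquad
c_n(a)=\gamma_n(a)\zeta(1+2a).
\]
We have $|\gamma_n(a)|\leq\gamma_n(\Re a)\ll(n+1)^{\Re a}$. As $\zeta$ grows polynomially in vertical strips and $|a|\geq T^{-1}$, it follows that $c_n(a)\lesssim(n+1)^{1/8}$. The same bounds hold with $b$ in place of $a$.

Let $E(z,s)=Z_0(z,s)/\zeta(2s)$, and define three functions of weight $0$ by
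\begin{align*}
P_n(z)&=\gamma_n(\alpha)\gamma_n(\beta)
Z_n\left(z,\tfrac12+\alpha\right)Z_{-n}\left(z,\tfrac12+\beta\right),
\\
M_n(z)&=\sum_{a,b}c_n(a)c_n(b)E(z,1+a+b),
\\
G_n(z)&=P_n(z)-M_n(z).
\tag*{(3.1)}
\end{align*}
By (1.1) and (2.3), $P_{2k}(i)=4\Lambda_k^*(\frac12+\alpha)\Lambda_k^*(\frac12+\beta)$ for $k\geq1$, while $P_n(i)=0$ for odd $n$. Therefore
\[
\mathcal S(u,v,K,\Phi)
=\frac14\sum_{n\geq1}\Phi\left(\frac n{2K}\right)M_n(i)
+\frac14\sum_{n\geq1}\Phi\left(\frac n{2K}\right)G_n(i).
\tag*{(3.2)}
\]
We call the two terms on the right $(M)$ and $(G)$. The next proposition contains everything we shall use about $G_n$.

\begin{proposition}
For $n\geq0$,
\begin{gather*}
|G_n|+y|\nabla G_n|\lesssim(n+1)^7y^{1/4}\quad\text{on }\mathcal F,
\tag*{(3.3)}
\\
\int_{\mathcal F}G_n\,\dd\mu=0.
\tag*{(3.4)}
\end{gather*}
For $n\geq1$, with $p=n+\frac12$ and $q=n-\frac12$,
\[
\Delta G_n=p^2G_{n+1}+(\alpha^2+\beta^2-p^2-q^2)G_n
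+\frac{(q^2-\alpha^2)(q^2-\beta^2)}{q^2}G_{n-1}.
\tag*{(3.5)}
\]
In particular, $\|G_n\|\lesssim(n+1)^7$ for $n\geq0$, and $G_n\in\mathcal V$ for $n\geq1$.
\end{proposition}

\begin{proof}
Write $P_n=fg$, where
\[
f=\gamma_n(\alpha)Z_n\left(\cdot,\tfrac12+\alpha\right),
\qquad
g=\gamma_n(\beta)Z_{-n}\left(\cdot,\tfrac12+\beta\right).
\]

\emph{Proof of (3.3).} By (2.4), $\gamma_n(\alpha)\kappa_n(\frac12+\alpha)=c_n(-\alpha)$, and likewise for $\beta$. Thus
\[
f=\sum_ac_n(a)y^{\frac12+a}+\gamma_n(\alpha)\rho_n,
\qquad
g=\sum_bc_n(b)y^{\frac12+b}+\gamma_n(\beta)\rho_{-n}.
\tag*{(3.6)}
\]
The product of the two sums in (3.6) cancels against the leading terms $y^{1+a+b}$ of the Eisenstein series in $M_n$. By (2.5), the rest of $P_n$ is $\lesssim(n+1)^{25/4}y^{-3/8}$. For $s=1+a+b$ we have $1/\zeta(2s)\ll1$, and $\kappa_0(s)\lesssim1$ by (2.6). So the rest of $M_n$ is $\lesssim(n+1)^{1/4}y^{1/4}$. The same bounds hold after applying $y\nabla$, and (3.3) follows.

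\emph{Proof of (3.4).} This is the Maa\ss{}--Selberg computation. From (2.2), with $p=n+\frac12$ and $q=n-\frac12$,
\[
\Lo\Rs f=(\alpha^2-p^2)f,\qquad
\Rs\Lo g=(\beta^2-p^2)g,\qquad
\Lo\Rs g=(\beta^2-q^2)g.
\tag*{(3.7)}
\]
The first two identities and the product rule give
\[
(\alpha^2-\beta^2)P_n=\Lo(g\,\Rs f)-\Rs(f\,\Lo g).
\]
In $\Rs f$ the term $y^{1/2+a}$ of (3.6) is multiplied by $p+a$, and in $\Lo g$ the term $y^{1/2+b}$ is multiplied by $p+b$. Hence (2.1) and (2.5) give, for fixed $n$ and $Y\to\infty$,
\[
(\alpha^2-\beta^2)\int_{\mathcal F_Y}P_n\,\dd\mu
=\sum_{a,b}(a-b)c_n(a)c_n(b)Y^{a+b}+o(1).
\]
Similarly, applying (2.1) to $\Lo\Rs E=s(s-1)E$ with $s=1+a+b$ gives
\[
\int_{\mathcal F_Y}E(z,1+a+b)\,\dd\mu=\frac{Y^{a+b}}{a+b}+o(1).
\]
Since $\alpha^2-\beta^2=(a-b)(a+b)\neq0$, the integrals of $P_n$ and $M_n$ over $\mathcal F_Y$ differ by $o(1)$. This proves (3.4).

\emph{Proof of (3.5).} We show that $P_n$ and $M_n$ each satisfy the recurrence. Note that
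\[
(p+a)\gamma_n(a)=p\,\gamma_{n+1}(a),
\qquad
q\,\gamma_n(a)=(q+a)\gamma_{n-1}(a).
\tag*{(3.8)}
\]
The product rule gives
\[
\Delta P_n=\Rs f\cdot\Lo g+\bigl(g\,\Lo\Rs f+f\,\Lo\Rs g\bigr)+\Lo f\cdot\Rs g.
\]
By (3.7), the bracket equals $(\alpha^2+\beta^2-p^2-q^2)P_n$. By (2.2) and (3.8),
\[
\Rs f\cdot\Lo g=p^2P_{n+1},
\qquad
\Lo f\cdot\Rs g=\frac{(q^2-\alpha^2)(q^2-\beta^2)}{q^2}P_{n-1}.
\]
So $P_n$ satisfies (3.5).

The coefficients in (3.5) depend only on $\alpha^2=a^2$ and $\beta^2=b^2$. By (3.8), substituting the sequence $c_n(a)c_n(b)$ into the right-hand side of (3.5) multiplies it by
\[
(p+a)(p+b)+a^2+b^2-p^2-q^2+(q-a)(q-b)=(a+b)(1+a+b).
\]
This is the eigenvalue of $\Delta$ on $E(z,1+a+b)$. Hence each of the four terms of $M_n$ satisfies (3.5) as well.
\end{proof}

\section{Evaluation of $(M)$}

\begin{proposition}
We have
\[
(M)-K\sum_{a,b}\left(\frac{2K}\pi\right)^{a+b}\widetilde\Phi(a+b)\mathcal A(a,b)
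\lesssim K^{1/4}.
\tag*{(4.1)}
\]
\end{proposition}

\begin{proof}
By (2.3), $E(i,s)=2L_0(s)/\zeta(2s)$. Therefore
\[
(M)=\frac12\sum_{a,b}\mathcal A(a,b)
\sum_{n\geq1}\Phi\left(\frac n{2K}\right)\gamma_n(a)\gamma_n(b),
\]
and $\mathcal A(a,b)\lesssim1$ by (1.2). For $n\geq1$ we have
\[
\gamma_n(a)=(n/\pi)^a+O\left(T^2n^{\Re a-1}\right).
\]
This is Stirling's formula when $n\geq T^2$, and it follows from $\gamma_n(a)\ll n^{\Re a}$ when $n<T^2$. So replacing $\gamma_n(a)\gamma_n(b)$ by $(n/\pi)^{a+b}$ changes the inner sum by $O_\Phi(T^2K^{1/4})$. The new summand has total variation $O_\Phi(TK^{1/4})$, so with this further error the sum equals the integral
\[
\int_0^\infty\Phi\left(\frac r{2K}\right)\left(\frac r\pi\right)^{a+b}\dd r
=2K\left(\frac{2K}\pi\right)^{a+b}\widetilde\Phi(a+b).
\qedhere
\]
\end{proof}

\section{Estimation of $(G)$}

For a test function $\Phi$ and $N>0$, define
\[
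S_\Phi(N)=\sum_{n\geq1}\Phi\left(\frac nN\right)G_n\in\mathcal V.
\]
The sum is finite, and it vanishes for $N\leq\frac12$. The quantity $(G)$ is the value of $\frac14S_\Phi(2K)$ at $i$.

\subsection{An approximate wave equation}

\begin{lemma}
Let $\Phi$ be a test function and put $\Phi_0(r)=r^2\Phi''(r)+2r\Phi'(r)$. There are test functions $\Phi_1,\dots,\Phi_7$ such that, for $N\geq\frac13$,
\[
\Bigl\|\Delta S_\Phi(N)-S_{\Phi_0}(N)-\sum_{j=1}^7N^{-j}S_{\Phi_j}(N)\Bigr\|\lesssim1.
\tag*{(5.1)}
\]
Each $\Phi_j$ is a linear combination, with coefficients $1$, $\alpha^2+\beta^2$ and $\alpha^2\beta^2$, of three test functions that depend only on $\Phi$ and $j$.
\end{lemma}

\begin{proof}
Insert (3.5) into $\Delta S_\Phi(N)$ and collect the coefficient of each $G_n$. This gives
\[
\Delta S_\Phi(N)=\sum_{0\leq n\leq2N+1}W\left(\frac nN,\frac1N\right)G_n,
\]
where
\begin{align*}
W(r,h)={}&\frac{(r+\frac h2)^2\bigl(\Phi(r+h)-\Phi(r)\bigr)
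+(r-\frac h2)^2\bigl(\Phi(r-h)-\Phi(r)\bigr)}{h^2}
\\
&-(\alpha^2+\beta^2)\bigl(\Phi(r+h)-\Phi(r)\bigr)
+\alpha^2\beta^2\,\frac{h^2\Phi(r+h)}{(r+\frac h2)^2}.
\end{align*}
Only $0\leq r\leq5$ and $0\leq h\leq3$ occur, and $W$ is smooth on this rectangle. Indeed, the first numerator is even in $h$ and vanishes at $h=0$, while $r+\frac h2\geq\frac12$ wherever $\Phi(r+h)\neq0$. Also $W(r,0)=\Phi_0(r)$. Taylor's formula in $h$ now gives
\[
W(r,h)=\sum_{j=0}^7h^j\Phi_j(r)+O_\Phi(T^4h^8),
\]
with $\Phi_j$ of the stated form. The remainder contributes $\lesssim N^{-8}\sum_{n\leq2N+1}(n+1)^7\ll1$ in norm.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}
For every test function $\Phi$ and every $N\geq2$,
\[
\|S_\Phi(N)\|+\|\Delta S_\Phi(N)\|\lesssim N^{1/2}\log N.
\tag*{(5.2)}
\]
\end{proposition}

\begin{proof}
Put $U(t)=e^{-t/2}S_\Phi(e^t)$. On any bounded interval, $U$ is a smooth function of $t$ with values in a finite-dimensional subspace of $\mathcal V$, and it vanishes near $t=-1$. Since $N\partial_NS_\Phi=-S_{r\Phi'}$, we have $((N\partial_N)^2-N\partial_N)S_\Phi=S_{\Phi_0}$. In terms of $U$, this says that
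\[
U''-\Delta U-\frac14U=H,
\qquad\text{where}\quad
H(t)=e^{-t/2}\bigl(S_{\Phi_0}(e^t)-\Delta S_\Phi(e^t)\bigr).
\tag*{(5.3)}
\]
Define the energy
\[
\mathcal E(t)=\|U'\|^2+\int_{\mathcal F}|\nabla U|^2\,\dd x\,\dd y-\frac14\|U\|^2.
\]
Then $\mathcal E(-1)=0$, and $\mathcal E'=2\Re\langle H,U'\rangle$ by (2.7) and (5.3). Hence Lemma 2.2 gives
\[
\|U'(t)\|^2\leq\mathcal E(t)\leq2\int_{-1}^t\|H(\tau)\|\,\|U'(\tau)\|\,\dd\tau.
\]
Taking the supremum over $[-1,t]$, we find that $\|U'\|\leq2\int_{-1}^t\|H(\tau)\|\,\dd\tau$ on this interval. One more integration yields
\[
\|S_\Phi(e^t)\|\leq2(t+1)e^{t/2}\int_{-1}^t\|H(\tau)\|\,\dd\tau,
\qquad t\geq-1.
\tag*{(5.4)}
\]

Call a number $\theta\geq1$ \emph{admissible} if $\|S_\Psi(N)\|\lesssim N^\theta$ for every test function $\Psi$ and all $N\geq\frac13$. By Proposition 3.1, $\theta=8$ is admissible. If $\theta$ is admissible, then Lemma 5.1 gives
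\[
\|\Delta S_\Phi(N)-S_{\Phi_0}(N)\|\lesssim N^{\theta-1},
\qquad\text{and so}\qquad
\|H(\tau)\|\lesssim e^{(\theta-\frac32)\tau}\quad(\tau\geq-1).
\tag*{(5.5)}
\]
When $\theta\geq\frac32$, inserting this into (5.4) gives
\[
\|S_\Phi(e^t)\|\lesssim(t+1)^2e^{(\theta-1)t}\ll e^{(\theta-\frac12)t}.
\]
As $\Phi$ was arbitrary, $\theta-\frac12$ is admissible. After fourteen such steps we reach $\theta=1$. Each step costs only a fixed power of $T$, so the exponent implicit in $\lesssim$ remains absolute.

For $\theta=1$, (5.5) gives $\int_{-1}^\infty\|H(\tau)\|\,\dd\tau\lesssim1$. Then (5.4) shows that $\|S_\Phi(N)\|\lesssim N^{1/2}\log N$ for $N\geq2$ and every test function. Applying this to $\Phi_0$ and using the first bound in (5.5), we obtain the same estimate for $\Delta S_\Phi(N)$.
\end{proof}

\subsection{Combining the two parts}

It remains to pass from $L^2$ to the value at $i$. Let $\psi$ be compactly supported in $\mathbb H$, smooth away from $i$, and equal to $\frac1{2\pi}\log|z-i|$ near $i$. Then $\psi$ is square-integrable, and $(\partial_x^2+\partial_y^2)\psi=\delta_i+\psi_1$ with $\psi_1\in C_c^\infty(\mathbb H)$. For $f\in\mathcal V$ it follows that
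\[
|f(i)|=\left|\int_{\mathbb H}\psi\,\Delta f\,\dd\mu-\int_{\mathbb H}\psi_1f\,\dd x\,\dd y\right|
\ll\|\Delta f\|+\|f\|,
\]
by Cauchy--Schwarz, since finitely many translates of $\mathcal F$ cover the support of $\psi$. Taking $f=S_\Phi(2K)$ and using (5.2), we conclude that
\[
(G)\lesssim K^{1/2}\log K.
\tag*{(5.6)}
\]
Formulas (3.2), (4.1) and (5.6) together give (1.3). This completes the proof of Theorem 1.1, and hence of Corollary 1.1.

\end{document}
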